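\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Tight Bounds for Geometric Spanners\\ via Approximate Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much must be lost when a spanner of an $n$-point metric is built from a black box for batch $c$-approximate nearest neighbor search (BANN) with runtime $\tau$. Andoni, Paez, Singal and Zhang obtained distortion $O(ck)$ with $O(k)$ hops, with size and time depending on the aspect ratio. We prove the following.
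\begin{enumerate}[label=(\arabic*)]
\item If $\tau(s)/s$ is nondecreasing, a deterministic reduction builds a \emph{two-hop} spanner with distortion $2c(k-1)+1$ and $O(kn^{1+1/k})$ edges in time $\tO(kn^{2/k}\tau(n^{1-1/k}))$, for any aspect ratio. Under the girth conjecture, this distortion is exactly optimal for every $c$.
\item If $\tau(s)=s^{2-\delta}$, we determine the optimal exponent in the runtime of a black-box reduction, for every $c$, $\delta$ and distortion, up to an additive $1$ in the distortion. The lower bound is unconditional. It holds for two-hop spanners when $0<\delta\le1$, and for all spanners when $\delta\le 1/3$.
\end{enumerate}
In particular, truly subquadratic $c$-BANN yields truly subquadratic $(2c+1)$-spanners. No subquadratic reduction has smaller distortion, and for $c>1$ the optimal time at distortion $2c+1$ is $\tTh(n^{2-\delta/(1+\delta)})$. As an application, we approximate every Wasserstein distance $\sfW_q$ within a factor $O(ck)$.
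\end{abstract}

\section{Introduction}

A $t$-spanner of a metric $\calM=([n],\sfd)$ is a graph on $[n]$, with edges weighted by $\sfd$, in which any two points $x,y$ are joined by a path of length at most $t\cdot\sfd(x,y)$. Every metric has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{PS89,ADDJS93}, and the girth conjecture of Erd\H{o}s \cite{Erd64} implies that this is optimal. Distance evaluations alone cannot find such a spanner in subquadratic time, because one very close pair can hide among all the others.

Many metrics offer a stronger primitive, namely subquadratic Batch Approximate Nearest Neighbor Search (BANN). Andoni, Paez, Singal and Zhang \cite{APSZ26} recently showed that this primitive suffices. From a $c$-approximate oracle with runtime $\tau$, their randomized algorithm builds an $O(k)$-hop spanner with distortion $O(ck)$ and $\tO(kn^{1+1/2k}\log\Delta)$ edges in time $\tO(\tau(n)\,kn^{1/k}\log\Delta)$, where $\Delta$ is the aspect ratio. They also showed that the order $ck$ is necessary. For $\tau(n)=n^{2-\delta}$, their time bound is subquadratic only when $k>1/\delta$, so the distortion grows as the oracle gets slower.

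\begin{question}\label{q:distortion}
What is the exact distortion achievable from a $c$-BANN oracle? Are many hops, or a dependence on $\Delta$, needed to achieve it?
\end{question}

The lower bound of \cite{APSZ26} counts the distances that a reduction learns. It therefore leaves room for a reduction with runtime $\tO(\tau(n)+n^{1+1/k})$, which for large $k$ would lose nothing in the exponent.

\begin{question}\label{q:time}
Must a reduction be polynomially slower than its oracle? If so, what is the optimal exponent?
\end{question}

We answer Question~\ref{q:distortion} under the girth conjecture. We show that the slowdown in Question~\ref{q:time} is unavoidable, and we give a formula for it.

\subsection{Our Results}

\begin{definition}[BANN Oracle]
Let $c\ge1$. Given $Q,X\subseteq[n]$ with $X\neq\emptyset$, a $c$-BANN oracle $\calO(Q,X)$ gives an \emph{answer} to each $q\in Q$. The answer consists of a point $x\in X$ with $\sfd(q,x)\le c\cdot\sfd(q,X)$ and the value $\sfd(q,x)$. The call takes time at most $\tau(s)$ when $|Q|,|X|\le s$, where $\tau(s)\ge s$ is nondecreasing. We call $\tau$ \emph{regular} if $\tau(s)/s$ is nondecreasing on $[1,\infty)$.
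\end{definition}

The usual bounds in dimension $d$, of the form $s^{1+\rho}d^{O(1)}$, are regular.

\subsubsection{Spanner Construction and its Tightness}

\begin{theorem}\label{thm:main}
Let $\calM$ admit a $c$-BANN oracle with regular runtime $\tau$, and let $k\in\mathbb N$. A deterministic reduction constructs a $2$-hop spanner of $\calM$ with distortion $2c(k-1)+1$ and $O(kn^{1+1/k})$ edges in time
\[
\tO\big(kn^{2/k}\,\tau(n^{1-1/k})\big)\;\le\;\tO\big(kn^{1/k}\,\tau(n)\big).
\]
It receives $\tO(kn^{1+1/k})$ answers from the oracle. None of these bounds depends on $\Delta$.
\end{theorem}

To compare with \cite{APSZ26}, replace $k$ by $2k$. The size loses all its logarithmic factors, and the overhead in time drops from $n^{1/k}\log\Delta$ to at most $n^{1/2k}$. The distortion drops from the $(8k-2)c$ proved there to $(4k-2)c+1$, and the number of hops from $4k-1$ to $2$. For $c=1$ we recover the classical distortion $2k-1$.

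Theorem~\ref{thm:main} makes many small calls, and so it needs regularity, which \cite{APSZ26} does not assume. The following variant does without it.

\begin{theorem}\label{thm:calls}
Suppose all nonzero distances lie in $[1,\Delta]$, with $\Delta\ge2$. Let $k\in\mathbb N$ and $\varepsilon\in(0,1]$. For any runtime $\tau$, a randomized reduction outputs with high probability the edge set of a $2$-hop spanner with distortion $2(1+\varepsilon)c(k-1)+1$ and $\tO(kn^{1+1/k})$ edges, in time $\tO(\tau(n)\,kn^{1/k}\varepsilon^{-1}\log\Delta)$. It does not evaluate the lengths of these edges.
\end{theorem}

The distortion in Theorem~\ref{thm:main} is the right one, including the additive $1$.

\begin{theorem}\label{thm:girth}
Suppose some $n$-vertex graph has $m$ edges and girth at least $2k+2$. For any $c\ge1$, consider a reduction that produces spanners of distortion less than $2ck+1$, with any number of hops. On some input, its oracle answers and output edges number at least $2m/(3k)$ in total.
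\end{theorem}

The girth conjecture asserts that $m=\Omega(n^{1+1/k})$ is possible for each fixed $k$, and this is known for $k=1,2,3,5$ (see \cite{TZ05}). Under the conjecture, any improvement on the distortion $2c(k-1)+1$ raises the number of answers and edges from $\tO(n^{1+1/k})$ to $\Omega(n^{1+1/(k-1)})$.

We turn to Question~\ref{q:time}. Fix $c\ge1$ and $\delta\in(0,1]$. The optimal exponent is given by a knapsack problem.

\begin{definition}\label{def:profile}
A \emph{profile} is a finite, possibly empty, sequence $(m_1,\dots,m_J)$ of positive integers. Its \emph{radius} is $\sum_j m_jc^j$ and its \emph{gain} is $\sum_j m_j\delta^{-j}$. For $R\ge0$, let $F(R)$ be the largest gain of a profile with radius at most $R$, and put
\[
\eta(R):=\frac{\delta}{1+F(R)}.
\]
\end{definition}

\begin{theorem}\label{thm:time}
Fix $c\ge1$, $\delta\in(0,1]$ and $t\ge1$, and let $\tau(s)=s^{2-\delta}$.
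\begin{enumerate}[label=(\roman*)]
\item A deterministic reduction constructs a $2$-hop $t$-spanner in time $\tO\big(n^{2-\delta+\eta((t-1)/2)}\big)$.
\item Every reduction that constructs $2$-hop $t$-spanners needs time $\tOm\big(n^{2-\delta+\eta(t/2)}\big)$.
\item Every reduction that constructs $t$-spanners, with any number of hops, needs time
\[
\tOm\big(n^{2-\delta+\eta(t/2)/\max\{1,3\delta\}}\big).
\]
\end{enumerate}
The lower bounds are unconditional and apply to randomized reductions.
\end{theorem}

Thus the time that suffices for two hops and distortion $t+1$ is necessary for two hops and distortion $t$. Since $\eta>0$, no reduction with constant distortion runs in time $\tO(\tau(n))$. In the following cases the bounds meet exactly.

\begin{corollary}\label{cor:exact}
Let $\tau(s)=s^{2-\delta}$ with $\delta\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item Distortion less than $2c+1$ requires time $\Omega(n^2)$. For $c>1$, the optimal time for distortion $2c+1$ is $\tTh(n^{2-\delta/(1+\delta)})$, with or without a hop bound.
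\item Let $c\ge\lceil1/\delta\rceil$, $k\ge2$ and $2c(k-1)+1\le t<2ck$. The optimal time for $2$-hop $t$-spanners is $\tTh(n^{2-\delta'})$, where
\[
\frac1{\delta'}=\frac1\delta+\frac1{k-1}.
\]
If $\delta\le1/2$, the same holds without a hop bound.
\end{enumerate}
\end{corollary}

When $c<1/\delta$ the behavior is different. The all-ones profiles show that $F$ then grows superlinearly, so the overhead $\eta$ decays faster than $1/t$.

Three points remain open. The first is the additive $1$ in Theorem~\ref{thm:time}. The second is the factor $3\delta$ in part (iii) when $\delta>1/3$. The third is the joint trade-off between size and time, since the spanner in part (i) is in general denser than the one in Theorem~\ref{thm:main}. Our lower bounds concern black-box reductions, and do not restrict algorithms that exploit a particular metric.

\subsubsection{Applications}

Let $\mu,\nu$ be distributions on $[n]$. The Wasserstein distance $\sfW_q(\mu,\nu)$ is the least $L_q$ norm of $\sfd(x,y)$ over all couplings $(x,y)$ of $\mu$ and $\nu$. The approximation factor obtained in \cite{APSZ26} is $O(ck^{2-1/q})$, and the extra factor $k^{1-1/q}$ comes from the number of hops.

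\begin{corollary}\label{cor:wq}
In the setting of Theorem~\ref{thm:main}, let $\mu,\nu\in\frac1U\mathbb Z^n$ be distributions and let $q\in[1,\infty]$. With high probability, one can approximate $\sfW_q(\mu,\nu)$ within a factor $O(ck)$ in time
\[
\tO\big(kn^{2/k}\tau(n^{1-1/k})\big)+(kn^{1+1/k})^{1+o(1)}\operatorname{polylog}(U\Delta).
\]
\end{corollary}

For example, the data structure for $\ell_p^d$, $p>2$, used in \cite{APSZ26} has $c=O(\epsilon^{-1}\log p)$ and $\tau(s)=s^{1+\epsilon}d^{O(1)}$. For $\epsilon\le1$, Theorem~\ref{thm:main} then runs in time $\tO(kn^{1+\epsilon+(1-\epsilon)/k})\,d^{O(1)}$.

\subsection{Related Work}

\paragraph{Spanners from nearest neighbor search.}
The closest work is \cite{APSZ26}, which adapts the clustering of Baswana and Sen \cite{BS07} to a BANN oracle. It also observes that a direct adaptation of Thorup and Zwick \cite{TZ05} has distortion about $c^k$. We build on both adaptations, and show that a mixture of the two is optimal. From the lower bound of \cite{APSZ26} we take the high-girth instance with one light edge, and the idea of comparing each run with a generic run.

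\paragraph{Spanners with few hops.}
As Filtser \cite{Fil22} points out, the construction of \cite{TZ05} contains a $2$-hop $(2k-1)$-spanner with $O(kn^{1+1/k})$ edges. The issue for us is to find one quickly. Fast constructions are known in specific spaces, such as $\ell_2$ \cite{HIS13,AZ23} and $\ell_\infty$ \cite{KPP26}. Krauthgamer and Petruschka \cite{KP26} show that sparse spanners for all subsets of a metric imply a sparse $O(t)$-hop spanner, with no dependence on $\Delta$. Kadria and Roditty \cite{KR26} prove space lower bounds for two-hop structures by charging pairs to hops. We count output edges in a similar way.

\paragraph{Tools.}
Early hitting sets are due to Roditty, Thorup and Zwick \cite{RTZ05}. Enumeration by repeatedly splitting the search space goes back to Lawler \cite{Law72}. Theorem~\ref{thm:calls} uses list-disjunct group testing \cite{INR10}, decoded prefix by prefix as in \cite{CM05}. We prove the versions that we need.

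\subsection{Technical Overview}

\subsubsection{Upper Bound}

Each active point $y$ has a center $p(y)$. We maintain that every pair $x,y$ still lacking a short path satisfies $\sfd(y,p(y))\le R\cdot\sfd(x,y)$. Joining $x$ directly to $p(y)$ then serves this pair with two hops and distortion $2R+1$. In a round, each point lists nearby centers and is joined to the first few. It then moves to one of them, chosen from a set that is $b$ times smaller.

\paragraph{All scales at once.}
A close neighbor of $x$ may have a distant center, and should then be ignored. Weighted graph algorithms delete such edges, but an oracle cannot be told to skip individual pairs. We give each target the weight $\lambda(y)=\sfd(y,p(y))/R$ and search for a small value of $\max\{\sfd(x,y),\lambda(y)\}$. A binary search over the weights does this with no loss beyond the factor $c$, and without rounding distances to scales.

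\paragraph{Two kinds of rounds.}
A \emph{cluster round} searches among all active points and changes $R$ to $R+c$. A \emph{center round} searches among the centers only. It changes $R$ to $c(R+1)$, but its target sets are smaller, so it can afford a larger $b$. A profile is a schedule of these rounds.

\subsubsection{Lower Bound}

The reduction is told everything about the metric except for one random pair at distance $1$. The rest of the metric comes from random graphs of decoy edges, which give the oracle legal answers that ignore this pair. A call avoids the decoys only if it is small, and small calls cover the $n^2$ pairs inefficiently.

The reduction could instead look for points at distance $r$ from the hidden pair. Masking these requires denser decoys of length $c(r+1)$. Decoy edges also concatenate, which adds their lengths. The growth of balls is therefore governed by the operations $r\mapsto c(r+1)$ and addition. These are the operations that generate profiles, which is why the bounds match.

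\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} proves Theorems~\ref{thm:main} and~\ref{thm:time}(i), and Section~\ref{sec:calls} proves Theorem~\ref{thm:calls}. Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:exact}. Section~\ref{sec:wq} proves Corollary~\ref{cor:wq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spanners and Reductions}

A $t$-spanner has \emph{$2$ hops} if the required paths can be chosen with at most two edges. To \emph{join} $x$ to $z$ means to add the edge $\{x,z\}$, unless $x=z$.

A \emph{reduction} knows $n$, $c$ and its other parameters, and sees the metric only through $\calO$. It may be adaptive and randomized. It must succeed with probability at least $2/3$ for every metric and every legal way of answering. Its output is a set of pairs, which receive their true lengths and need not have been queried.

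The lower bounds in Theorem~\ref{thm:time} charge $\max\{|Q|,|X|\}^{2-\delta}$ per call and $1$ per output edge, in the worst case. All other computation is free. The upper bounds count all computation.

The notation $\tO,\tOm,\tTh$ hides powers of $\log n$. In Theorem~\ref{thm:time} and Corollary~\ref{cor:exact}, the constants and these powers may depend on $c,\delta,t$. We assume $n\ge3$.

\subsection{Approximate Nearest Neighbor Search}

We assume that the oracle is always correct. If it returns insufficiently close points with probability at most $1/3$, we repeat each call a logarithmic number of times and keep the closest answers. Our algorithms then succeed with high probability.

A call on two singletons evaluates a distance in time $\tau(1)$. For regular $\tau$, put $\kappa(s):=\tau(s)/s$ for $s\ge1$ and $\kappa(s):=\tau(1)$ for $s<1$. If $|X|\le s$, we can split any $Q$ into groups of at most $|X|$ points and answer all its queries in time
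\begin{equation}\label{eq:batch}
O\big((|Q|+|X|)\,\kappa(s)\big).
\end{equation}

\subsection{Profiles}

Let $\calR$ be the set of radii of profiles. It has finitely many elements in any bounded interval.

\begin{lemma}\label{lem:F}
The set $\calR$ is closed under addition and under $r\mapsto c(r+1)$. The function $F$ is nondecreasing, and for all $r,r'\ge0$,
\[
F(r+r')\ge F(r)+F(r'),\qquad F(c(r+1))\ge\frac{1+F(r)}{\delta}.
\]
If $c\ge\lceil1/\delta\rceil$, then $F(R)=\lfloor R/c\rfloor/\delta$.
\end{lemma}

\begin{proof}
Adding two profiles entrywise adds their radii and their gains. Prepending a $1$ turns radius $r$ and gain $w$ into $c(r+1)$ and $(w+1)/\delta$.

Now let $c\ge\lceil1/\delta\rceil$. A profile of radius at most $R$ has gain at most $\delta^{-1}\sum_jm_j\lceil1/\delta\rceil^{j-1}$, and this sum is an integer not exceeding $R/c$. The profile $(\lfloor R/c\rfloor)$, or the empty profile if $R<c$, attains the bound.
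\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:time}(i)}\label{sec:upper}

Throughout this section, $\tau$ is regular.

\subsection{Listing nearby clusters}

Suppose each target $y$ has a weight $\lambda(y)\ge0$. Define
\[
\lo(x,y):=\max\{\sfd(x,y)/c,\ \lambda(y)\},\qquad \hi(x,y):=\max\{\sfd(x,y),\ \lambda(y)\}.
\]
Call $y\in X$ a \emph{good answer} for $x$ in $X$ if $\lo(x,y)\le\hi(x,y')$ for all $y'\in X$. Given good answers in several sets, the one with the smallest $\lo$ is a good answer in their union.

\begin{lemma}\label{lem:search}
If $1\le|X|\le s$, good answers in $X$ for all $x\in Q$ can be found in time $\tO((|Q|+|X|)\kappa(s))$.
\end{lemma}

\begin{proof}
If $|X|=1$, evaluate the distances. Otherwise split $X$ into halves $X_1,X_2$ such that, for some $\theta$, we have $\lambda\le\theta$ on $X_1$ and $\lambda\ge\theta$ on $X_2$. Call $\calO(Q,X_1)$, and let $y_1$ be the point returned for $x$.
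\begin{itemize}
\item If $\sfd(x,y_1)/c\le\theta$, then $\lo(x,y_1)\le\theta\le\hi(x,y')$ for all $y'\in X_2$. Send $x$ to a recursive search in $X_1$.
\item Otherwise $\lo(x,y_1)=\sfd(x,y_1)/c\le\sfd(x,X_1)\le\hi(x,y')$ for all $y'\in X_1$. Send $x$ to a recursive search in $X_2$.
\end{itemize}
In both cases, whichever of $y_1$ and the recursive answer has smaller $\lo$ is a good answer in $X$. The recursion has depth $O(\log n)$. At each depth the query sets are disjoint, as are the target sets, so \eqref{eq:batch} gives the time bound.
\end{proof}

\begin{lemma}\label{lem:lists}
Let $Y\subseteq[n]$ be a nonempty set of weighted targets, each with a color. Let $K$ be the number of colors used, and let $\ell\in\mathbb N$. In time $\tO(n\ell\,\kappa(|Y|/\ell))$ we can compute, for every $x\in[n]$, a list $y_1,y_2,\dots$ of $\min\{\ell,K\}$ targets of distinct colors with the following property. For every position $j$ and every $y\in Y$ whose color differs from those of $y_1,\dots,y_{j-1}$,
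\[
\lo(x,y_j)\le\hi(x,y).
\]
\end{lemma}

\begin{proof}
Sort $Y$ by color. Let $s$ be the largest power of two not exceeding $\max\{1,|Y|/\ell\}$. Cut $Y$ into $B\le3\ell$ consecutive blocks of size $s$, the last possibly shorter.

An interval inside a block is a union of $O(\log n)$ dyadic intervals of length at most $s$. All such dyadic intervals together have size $O(n\log n)$. Applying Lemma~\ref{lem:search} to each of them, we can find good answers for any batch of $M$ (point, interval) queries in time $\tO((M+n)\kappa(s))$.

Every $x$ keeps a heap of disjoint intervals, each stored with a good answer. Initially the heap holds the $B$ blocks. In one step, $x$ removes the interval $I$ whose answer $y$ has the smallest $\lo(x,y)$. It appends $y$ to its list if the color of $y$ is new. It then deletes that color from $I$, and inserts the at most two remaining intervals with fresh good answers. It stops when its list has length $\ell$ or its heap is empty.

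At all times the heap covers every target whose color is not yet listed, and the extracted answer is good for the union of the heap. This proves the stated property.

Each step deletes one nonempty intersection of a color class with a block. Any $j$ colors account for at most $j+B-1$ such intersections, so $x$ stops within $\ell+B\le4\ell$ steps. We run the steps of all points in lockstep. There is one initial batch of $nB$ queries, followed by at most $4\ell$ batches of at most $2n$ queries each. This gives the time bound.
\end{proof}

\subsection{Choosing the next centers}

For $b\ge1$, put $\ell_j:=\lceil4bj^2\rceil$, $j_0:=\lfloor\log_2n\rfloor+1$ and $\ell(b):=\ell_{j_0}=O(b\log^2n)$.

\begin{lemma}\label{lem:hit}
Suppose we are given at most $n$ lists, each of $\min\{\ell(b),|Z|\}$ distinct elements of a set $Z\subseteq[n]$. In time $\tO(nb)$ we can find $Z'\subseteq Z$ with $|Z'|\le|Z|/b$, and a prefix of each list, such that every prefix either meets $Z'$ or contains all of $Z$. The prefixes have total length $O(nb)$.
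\end{lemma}

\begin{proof}
We work in phases $j=1,\dots,j_0$. At most $n/2^{j-1}$ lists remain at the start of phase $j$. If $\ell_j\ge|Z|$, each remaining list contains all of $Z$. Take the whole list as its prefix, and stop.

Otherwise, repeat the following until at most $n/2^j$ lists remain. Add to $Z'$ an element that occurs in the largest number of length-$\ell_j$ prefixes of remaining lists. Assign those lists these prefixes, and remove them.

Each choice removes at least an $\ell_j/|Z|$ fraction of the remaining lists. Phase $j$ therefore makes at most
\[
\lceil|Z|\ln2/\ell_j\rceil\le2|Z|/\ell_j\le|Z|/(2bj^2)
\]
choices, and these bounds sum to at most $|Z|/b$. No list survives phase $j_0$. The total length of the prefixes is at most $\sum_jn2^{1-j}\ell_j=O(nb)$. Keeping the occurrence counts in a heap gives the time bound.
\end{proof}

\subsection{The algorithm}

The state consists of a graph $H$, a set $A$ of \emph{active} points, a map $p:A\to[n]$, and a number $R$. The \emph{centers} are $Z:=p(A)$. Initially $H$ is empty, $A=[n]$, $p$ is the identity and $R=0$.

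Call a pair $\{x,y\}$ \emph{settled} if $H$ connects it by a path of at most two edges and length at most $(2R+1)\sfd(x,y)$. Since $H$ and $R$ only grow, settled pairs stay settled. We maintain two invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every active point $y$ is joined to $p(y)$.
\item If $\{x,y\}$ is unsettled, then $x,y\in A$, and both $\sfd(x,p(x))$ and $\sfd(y,p(y))$ are at most $R\cdot\sfd(x,y)$.
\end{enumerate}
Under these invariants, joining $x$ to $p(y)$ settles an unsettled pair $\{x,y\}$, because
\begin{equation}\label{eq:settle}
\sfd(x,p(y))+\sfd(p(y),y)\le\sfd(x,y)+2\,\sfd(y,p(y))\le(2R+1)\,\sfd(x,y).
\end{equation}

\paragraph{A round with parameter $b\ge1$.} If $A$ is empty, we only update $R$.
\begin{enumerate}
\item Choose the targets in one of two ways.
\begin{itemize}
\item \emph{Cluster round.} Let $Y=A$. Give $y$ the color $p(y)$ and the weight $\lambda(y)=\sfd(y,p(y))/R$, or weight $0$ if $R=0$. Let $R'=R+c$.
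\item \emph{Center round.} Let $Y=Z$. Each center is its own color and has weight $0$. Let $R'=c(R+1)$.
\end{itemize}
\item Compute the lists of Lemma~\ref{lem:lists} with $\ell=\ell(b)$. Apply Lemma~\ref{lem:hit} to the color sequences of the active points, obtaining $Z'$ and a prefix $P_x\subseteq Z$ for each $x\in A$.
\item Join each $x\in A$ to every center in $P_x$.
\item Let $A'=\{x\in A:P_x\ne Z\}$, and choose $p'(x)\in P_x\cap Z'$ for each $x\in A'$. Replace $(A,p,R)$ by $(A',p',R')$.
\end{enumerate}

\paragraph{The final step.} Join every active point to every center. By \eqref{eq:settle}, all pairs are now settled. This adds at most $n|Z|$ edges, whose lengths are found in time $O(n|Z|\tau(1))$.

\begin{lemma}\label{lem:round}
A round preserves (I1) and (I2). It adds $O(nb)$ edges, leaves at most $|Z|/b$ centers, and takes time $\tO(nb\,\kappa(|Y|/b))$.
\end{lemma}

\begin{proof}
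The quantitative claims follow from Lemmas~\ref{lem:lists} and~\ref{lem:hit}, and (I1) holds because $p'(x)\in P_x$.

Let $\{x,y\}$ be unsettled after the round. It was also unsettled before, so \eqref{eq:settle} shows that $p(y)\notin P_x$. In particular $x\in A'$. Let $y_j$ be the entry of $x$'s list with color $p'(x)$. The color $p(y)$ does not occur before position $j$.

In a cluster round, (I2) gives $\lambda(y)\le\sfd(x,y)$. Hence $\lo(x,y_j)\le\hi(x,y)=\sfd(x,y)$, and
\[
\sfd(x,p'(x))\le\sfd(x,y_j)+\sfd(y_j,p(y_j))\le(c+R)\lo(x,y_j)\le R'\,\sfd(x,y).
\]
(The case $R=0$ occurs only at the start, when $p$ is the identity.)

In a center round, $y_j=p'(x)$, and we compare it with the target $p(y)$:
\[
\sfd(x,p'(x))\le c\cdot\sfd(x,p(y))\le c(1+R)\,\sfd(x,y)=R'\,\sfd(x,y).
\]
The same argument applies with $x$ and $y$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
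Run $k-1$ cluster rounds with $b=n^{1/k}$, and then the final step. Before the final step, $R=c(k-1)$ and at most $n^{1/k}$ centers remain. We obtain a $2$-hop spanner with distortion $2c(k-1)+1$ and $O(knb)$ edges. The time is
\[
\tO\big(knb\,\kappa(n/b)\big)=\tO\big(kb^2\tau(n/b)\big),
\]
and $n\kappa(n/b)\le\tau(n)$ by regularity. Each round makes $\tO(nb)$ interval queries, and each of these uses $O(\log^2n)$ answers. All other answers are distance evaluations, of which there are $O(knb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(i)]
Take a profile $(m_1,\dots,m_J)$ with radius at most $(t-1)/2$ and gain $f:=F((t-1)/2)$. Put $D:=n^{\delta/(1+f)}$. We must achieve time $\tO(n^{2-\delta}D)$.

For $j=J,J-1,\dots,1$, run one center round followed by $m_j-1$ cluster rounds. Then run the final step. Alongside $R$ we track a number $w$, initially $0$. A cluster round changes it to $w'=w+1/\delta$, and a center round to $w'=(w+1)/\delta$. Each round uses $b=D^{w'-w}$, so $|Z|\le n/D^w$ at all times.

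After the rounds for index $j$, we have
\[
R=\sum_{i\ge j}m_ic^{\,i-j+1},\qquad w=\sum_{i\ge j}m_i\delta^{-(i-j+1)}.
\]
At the end, therefore, $2R+1\le t$ and $w=f$. Throughout, $D^{w'}\le D^f\le n$.

By Lemma~\ref{lem:round}, up to logarithmic factors, a cluster round takes time
\[
nb\,(n/b)^{1-\delta}=n^{2-\delta}b^\delta=n^{2-\delta}D,
\]
and a center round takes time
\[
nD^{w'-w}\big(n/D^{w'}\big)^{1-\delta}=n^{2-\delta}D^{\delta w'-w}=n^{2-\delta}D.
\]
The number of rounds is constant. The final step takes time $O(n^2/D^f)=O(n^{2-\delta}D)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:calls}}\label{sec:calls}

We replace Lemma~\ref{lem:lists} by group testing. Given a family of subsets of $[n]$, called \emph{tests}, and a set $S\subseteq[n]$, let $\overline S$ be the set of points $z$ such that every test containing $z$ meets $S$.

\begin{lemma}\label{lem:tests}
For $1\le\ell\le n$ there is a random family of $O(\ell\log^2n)$ tests for which the following holds with probability at least $1-1/n$. For every $S$ with $|S|<\ell$, we have $|\overline S|<2\ell$, and $\overline S$ can be computed from $S$ in time $\tO(\ell)$.
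\end{lemma}

\begin{proof}
Write points as strings of $L=\lceil\log_2n\rceil$ bits. For each $j\le L$, draw $2L$ independent random functions $\{0,1\}^j\to[4\ell]$. A test consists of the points whose $j$-bit prefix has a given value under a given function.

Say that $S$ \emph{covers} a $j$-bit string if, under each of the $2L$ functions, the string collides with the $j$-bit prefix of some point of $S$. Fix $j$, a set $S$ with $|S|<\ell$, and $\ell$ strings that are not prefixes of points of $S$. All these strings are covered with probability at most $4^{-2L\ell}$. There are at most $L\cdot4^{L\ell}$ such choices. Hence, with probability at least $1-1/n$, every such $S$ covers fewer than $2\ell$ strings of each length.

The set $\overline S$ consists of the points all of whose prefixes are covered. We find it by extending the surviving prefixes one bit at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calls}]
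Let $b=n^{1/k}$ and $\ell=\lceil2b\ln n\rceil$. If $\ell>n$, output the complete graph. Otherwise fix tests as in Lemma~\ref{lem:tests}. The \emph{scales} are the powers of $1+\varepsilon$, from $1$ up to the first that is at least $\Delta$. Let $\widehat\sfd(x,y)$ be $\sfd(x,y)$ rounded up to a scale.

We use the state of Section~\ref{sec:upper}, with the same initial values and with invariant (I1). Each active $y$ also stores a number $\lambda(y)$, initially $0$, such that $\sfd(y,p(y))\le R\lambda(y)$. A pair is now settled if it has a path of at most two edges and length at most $\sfd(x,y)+2R\,\widehat\sfd(x,y)$. In place of (I2), we require that unsettled pairs are active and satisfy $\lambda(x),\lambda(y)\le\widehat\sfd(x,y)$. As in \eqref{eq:settle}, joining $x$ to $p(y)$ settles such a pair.

In a round, for each scale $r$ and each test $K$, we call
\[
\calO\big(A,\ \{y\in A:\lambda(y)\le r,\ p(y)\in K\}\big)
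\]
if the target set is nonempty. Let $S_r(x)$ consist of the centers $p(y)$ of those answers $y$ to $x$, at scale $r$, that satisfy $\sfd(x,y)\le cr$. Then:
\begin{enumerate}[label=(\alph*)]
\item Every $z\in S_r(x)$ has $\sfd(x,z)\le(c+R)r$.
\item If $\{x,y\}$ is unsettled and $\widehat\sfd(x,y)\le r$, then $p(y)\in\overline{S_r(x)}$.
\end{enumerate}
For (b), note that $y$ is a target in the call for each test containing $p(y)$. The answer to $x$ in that call is within distance $cr$, and its center lies in the test.

Let $r_x$ be the least scale with $|S_{r_x}(x)|\ge\ell$, or $\infty$ if there is none. Join $x$ to all of $\overline{S_r(x)}$, where $r$ is the largest scale below $r_x$, if there is one. By (b), this settles every pair with $\widehat\sfd(x,y)<r_x$. Deactivate the points with $r_x=\infty$.

If any points remain, the greedy algorithm finds a set $Z'$ that meets all their sets $S_{r_x}(x)$ and has size at most $\lceil|Z|\ln n/\ell\rceil\le|Z|/b$. Give each remaining $x$ a new center in $Z'\cap S_{r_x}(x)$, and join $x$ to it. Set $\lambda(x)=r_x$, and increase $R$ by $c$. By (a), the invariants hold again.

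After $k-1$ rounds, run the final step. The distortion is at most $1+2(1+\varepsilon)c(k-1)$. Each round adds $O(n\ell)$ edges and makes $\tO(b\,\varepsilon^{-1}\log\Delta)$ calls, with $\tO(n)$ other work per call.
\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:lower}

Both proofs use a base metric $\sfd_0$ and the \emph{generic oracle}, which returns the exact nearest neighbor under $\sfd_0$ and breaks ties by index. For a perturbed metric, the adversary returns the same point whenever that is legal, and an exact nearest neighbor otherwise. It always reports true distances.

Fix the coins of the reduction. The \emph{generic run} is its run on $\sfd_0$ with the generic oracle, and $H$ denotes the output of that run. Suppose all answers of the generic run are legal for the perturbed metric and have unchanged distances. By induction on the calls, the run on the perturbed metric is then identical, and it also outputs $H$.

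\subsection{The proof of Theorem~\ref{thm:girth}}

Give every edge of the graph length $c$. Let $\sfd_0$ be the shortest path metric truncated at $\Lambda:=ck+1$. For an edge $e=\{u,v\}$, define $\sfd_e$ in the same way after lowering the length of $e$ to $1$. Since $\sfd_0/c\le\sfd_e\le\sfd_0$, the points returned by the generic oracle are always legal for $\sfd_e$.

Two vertices are joined by at most one simple path with at most $k$ edges. We say that the pair \emph{marks} the edges of this path, if it exists. If a pair does not mark $e$, its distances under $\sfd_e$ and $\sfd_0$ agree, because a path with more than $k$ edges has length at least $ck+1$.

Suppose the reduction never has more than $\Phi$ answers and output edges in total. In the generic run, the (query, answer) pairs and the edges of $H$ mark at most $k\Phi$ edges. Let $e$ be unmarked. On $\sfd_e$ the reduction outputs $H$, and the edges of $H$ keep their lengths.

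Suppose $H$ has a $u$--$v$ path of length less than $2ck+1$. There are two cases.
\begin{itemize}
\item Some edge $\{x,y\}$ of the path has length $\Lambda$. The other edges have total length less than $ck$, so they expand into at most $k-1$ graph edges. Together with $e$, these connect $x$ to $y$ using at most $k$ edges. This contradicts $\sfd_0(x,y)=\Lambda$.
\item Every edge of the path is shorter than $\Lambda$. The path then expands into a walk of at most $2k$ marked edges, which avoids $e$. This gives a cycle with at most $2k+1$ edges, contradicting the girth.
\end{itemize}
Since $\sfd_e(u,v)=1$, the reduction fails. Averaging over the coins and a uniformly random $e$, its success probability is at most $k\Phi/m$. Hence $\Phi\ge2m/(3k)$. \qed

\subsection{The instance for Theorem~\ref{thm:time}}

Theorem~\ref{thm:girth}, with $k=1$ and a complete bipartite graph, shows that distortion less than $2c+1$ needs time $\Omega(n^2)$. We may therefore assume $t\ge2c+1$. Put $R:=t/2$, and choose $\Lambda\in(R,R+1]$ such that $\calR$ has no element in $(R,\Lambda]$. Let $D\ge1$ be a parameter.

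\begin{lemma}\label{lem:disperser}
For all large $n$ and every $g\ge1$, there is a graph on $[n]$ with maximum degree at most $16g\ln n$ and the following property. If two disjoint sets have no edge between them, then one of them has size less than $n/g$.
\end{lemma}

\begin{proof}
If $8g\ln n\ge n$, take the complete graph. Otherwise include each edge independently with probability $\pi=8g\ln n/n$, and let $a=\lceil n/g\rceil$. The probability that some two disjoint $a$-sets have no edge between them is at most $n^{2a}e^{-\pi a^2}\le n^{-6a}$. By a Chernoff bound, a given degree exceeds $2\pi n$ with probability at most $e^{-\pi n/3}\le n^{-8/3}$. A union bound completes the proof.
\end{proof}

\paragraph{The base metric.}
For each $r\in\calR\cap(0,R]$, take the graph $G_r$ of Lemma~\ref{lem:disperser} with $g=D^{F(r)}$, and give its edges length $r$. Let $\sfd_G$ be the shortest path distance in the union of these graphs. Its finite values lie in $\calR$. Put $\sfd_0:=\min\{\sfd_G,\Lambda\}$.

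\paragraph{The planted pair.}
For $u\ne v$, add an edge $\{u,v\}$ of length $1$ before truncating. The resulting metric is
\[
\sfd_{uv}(x,y)=\min\{\sfd_0(x,y),\ 1+\sigma_{uv}(x,y)\},
\]
where
\[
\sigma_{uv}(x,y):=\min\{\sfd_G(x,u)+\sfd_G(y,v),\ \sfd_G(x,v)+\sfd_G(y,u)\}.
\]
We have $\sfd_{uv}(u,v)=1$. Since $\Lambda\le R+1$,
\begin{equation}\label{eq:unchanged}
\sigma_{uv}(x,y)>R\quad\Longrightarrow\quad\sfd_{uv}(x,y)=\sfd_0(x,y).
\end{equation}

Let $F^*$ be the maximum of $\sum_iF(r_i)$ over sequences $r_1,r_2,\dots\in\calR\cap(0,R]$ with $\sum_ir_i\le t$. The one-term sequence $(c)$ shows that $F^*\ge1$. Moreover,
\begin{equation}\label{eq:Fstar}
F^*\le F(t)\qquad\text{and}\qquad F^*\le3F(R).
\end{equation}
The first bound is superadditivity. For the second, split a sequence into its longest initial segment with sum at most $R$, the next entry, and the rest. Each part has sum at most $R$.

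\begin{lemma}\label{lem:volume}
For all $x,y$ and $r\le R$, the number of pairs $(u,v)$ with $\sigma_{uv}(x,y)\le r$ is $\tO(D^{F(r)})$. The number of pairs $(u,v)$ with $\sfd_G(u,v)\le t$ is $\tO(nD^{F^*})$.
\end{lemma}

\begin{proof}
Edges have length at least $1$, so only a constant number of sequences of edge lengths have sum at most $t$. At most $\prod_i16D^{F(r_i)}\ln n$ walks from a given vertex have edge lengths $r_1,r_2,\dots$. This proves the second claim.

For the first, count pairs consisting of a walk from $x$ and a walk from $y$, with total length at most $r$. By Lemma~\ref{lem:F}, the edges of the two walks satisfy $\sum_iF(r_i)\le F(r)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:time}(ii) and (iii)}

Let the reduction have cost at most $T$, and fix its coins. Call $(u,v)$ \emph{exposed} if one of the following holds in the generic run.
\begin{enumerate}[label=(E\arabic*)]
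\item $\sigma_{uv}(x,y)\le R$ for some $(x,y)$ that is a (query, answer) pair or an edge of $H$.
\item $c\,(1+\sigma_{uv}(q,x))<\sfd_0(q,X)$ for some call $(Q,X)$ and some $q\in Q$, $x\in X$.
\end{enumerate}

\begin{lemma}\label{lem:exposed}
If $D\le n^{\eta(R)}$, the number of exposed pairs is $\tO(Tn^\delta/D)$.
\end{lemma}

\begin{proof}
There are at most $T$ pairs $(x,y)$ in (E1). By Lemma~\ref{lem:volume}, each exposes $\tO(D^{F(R)})$ pairs. The hypothesis on $D$ says exactly that $D^{F(R)}\le n^\delta/D$.

For (E2), fix a call $(Q,X)$ and let $s=\max\{|Q|,|X|\}$. Fix also the value $r=\sigma_{uv}(q,x)\in\calR$. The number $r':=c(r+1)$ lies in $\calR$, and (E2) forces $r'<\Lambda$. Hence $r<r'\le R$. In particular, there are only a constant number of choices for $r$, and the graph $G_{r'}$ is part of the instance.

The point $q$ must belong to $Q_r:=\{q'\in Q:\sfd_0(q',X)>r'\}$. This set is disjoint from $X$, and $G_{r'}$ has no edge between the two sets. By Lemmas~\ref{lem:disperser} and~\ref{lem:F},
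\[
\min\{|Q_r|,|X|\}<n/D^{F(r')}\le n/D^{(1+F(r))/\delta}.
\]
It follows that
\[
|Q_r|\,|X|\le s^{2-\delta}\min\{|Q_r|,|X|\}^\delta\le s^{2-\delta}\,n^\delta/D^{1+F(r)}.
\]
Each $(q,x)\in Q_r\times X$ accounts for $\tO(D^{F(r)})$ pairs $(u,v)$, by Lemma~\ref{lem:volume}. The call therefore exposes $\tO(s^{2-\delta}n^\delta/D)$ pairs. The costs $s^{2-\delta}$ of all calls sum to at most $T$.
\end{proof}

\begin{lemma}\label{lem:fail}
Suppose $(u,v)$ is not exposed. Then the reduction outputs $H$ on $\sfd_{uv}$, and $H$ is not a $2$-hop $t$-spanner of $\sfd_{uv}$. If also $\sfd_G(u,v)>t$, then $H$ is not a $t$-spanner of $\sfd_{uv}$.
\end{lemma}

\begin{proof}
Let $z$ be the generic answer to $q$ in a call $(Q,X)$. Since (E1) fails, \eqref{eq:unchanged} gives $\sfd_{uv}(q,z)=\sfd_0(q,z)=\sfd_0(q,X)$. Since (E2) fails, $c\cdot\sfd_{uv}(q,x)\ge\sfd_0(q,X)$ for all $x\in X$. So $z$ is legal and its distance is unchanged. The two runs thus coincide. By \eqref{eq:unchanged}, the edges of $H$ also keep their $\sfd_0$-lengths.

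Consider a $u$--$v$ path in $H$ of length at most $t=2R$. We claim that for each of its edges $\{x,y\}$, the other edges have total length greater than $R$. If not, those edges are shorter than $\Lambda$, so their lengths are $\sfd_G$-distances. Then $\sigma_{uv}(x,y)\le R$, which is (E1).

Applying the claim to the longest edge shows that the path has at least three edges. The claim also rules out an edge of length $\Lambda$, because $2R-\Lambda<R$. All lengths on the path are therefore $\sfd_G$-distances, and so $\sfd_G(u,v)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(ii) and (iii)]
For (ii), take $D=n^{\eta(R)}$. By Lemma~\ref{lem:exposed}, either $T=\tOm(n^{2-\delta}D)$, or for every choice of coins at most a quarter of the pairs are exposed. In the second case, Lemma~\ref{lem:fail} and averaging give a pair $(u,v)$ such that the reduction fails on $\sfd_{uv}$ with probability at least $3/4$. This is a contradiction.

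For (iii), let $\beta=\min\{\eta(R),1/F^*\}$ and $D=n^\beta/\log^Cn$. For a large enough constant $C$, Lemma~\ref{lem:volume} shows that only $o(n^2)$ pairs have $\sfd_G(u,v)\le t$. The same argument then applies without a hop bound, and gives
\begin{equation}\label{eq:general}
T=\tOm\big(n^{2-\delta+\min\{\eta(t/2),\,1/F^*\}}\big).
\end{equation}
By \eqref{eq:Fstar}, $1/F^*\ge1/(3F(R))\ge\eta(R)/(3\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
(a) The quadratic bound was shown above. Let $c>1$ and $t=2c+1$. The only element of $\calR\cap(0,t/2]$ is $c$, so $F((t-1)/2)=F(t/2)=1/\delta$. Both values of $\eta$ in Theorem~\ref{thm:time} thus equal $\delta^2/(1+\delta)$. Since $t<3c$, we have $F^*=2/\delta$, and $1/F^*=\delta/2\ge\delta^2/(1+\delta)$. So \eqref{eq:general} matches Theorem~\ref{thm:time}(i), with exponent $2-\delta/(1+\delta)$.

(b) By Lemma~\ref{lem:F}, $F((t-1)/2)=F(t/2)=(k-1)/\delta$. Both values of $\eta$ equal $\delta^2/(k-1+\delta)=\delta-\delta'$, so parts (i) and (ii) of Theorem~\ref{thm:time} match. Furthermore, $F^*\le F(t)\le(2k-1)/\delta$. When $\delta\le1/2$ we have
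\[
\frac{\delta}{2k-1}\ge\frac{\delta^2}{k-1+\delta},
\]
so \eqref{eq:general} matches as well.
\end{proof}

\section{Application to $\sfW_q$ Distance Approximation}\label{sec:wq}

We use the layered flow network of \cite{APSZ26}, which now needs only three layers. We also use the algorithm of \cite{CKLPPS22}. On a network with $m$ arcs, integral demands and capacities at most $U$, and integral costs at most $C$, it finds a minimum-cost flow in time $m^{1+o(1)}\log U\log C$ with high probability.

\begin{proof}[Proof of Corollary~\ref{cor:wq}]
Put $q_0=\log_2(2U)$. By flow integrality, some optimal coupling for $\sfW_{q_0}$ has all its masses in $\frac1U\mathbb Z$. For $q\ge q_0$ this gives
\[
\sfW_{q_0}\le\sfW_q\le\sfW_\infty\le U^{1/q_0}\sfW_{q_0}\le2\sfW_{q_0}.
\]
We may therefore assume $q\le q_0$.

Let $H$ be the spanner of Theorem~\ref{thm:main}, with distortion $t=2c(k-1)+1$. Rescale so that its shortest edge has length $1$. Take three copies of $[n]$. Between consecutive copies, place an arc $x\to x$ of cost $0$ for each point, and arcs $x\to y$ and $y\to x$ of cost $\lceil\sfd(x,y)^q\rceil$ for each edge $\{x,y\}$ of $H$. All capacities are $U$. The first copy supplies $U\mu$ and the last demands $U\nu$. Let $M$ be the minimum cost of a flow.

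Route an optimal coupling along two-hop paths. Since $\lceil a^q\rceil\le2a^q$ for $a\ge1$, and $a^q+b^q\le(a+b)^q$, we get $M/U\le2t^q\sfW_q^q$. Conversely, any flow decomposes into two-arc paths, whose endpoints define a coupling. Since $(a+b)^q\le2^{q-1}(a^q+b^q)$, we get $\sfW_q^q\le2^{q-1}M/U$. Therefore
\[
\sfW_q\le\big(2^{q-1}M/U\big)^{1/q}\le2t\cdot\sfW_q.
\]
The network has $O(kn^{1+1/k})$ arcs, and its costs are at most $\lceil\Delta^{q_0}\rceil$. This gives the stated runtime.
\end{proof}

\end{document}
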